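\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}

\title{\textbf{Optimal second-order regularity for widely degenerate or singular elliptic equations}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We study local weak solutions of
\[
-\dv\Big((|Du|-\lambda)_+^{p-1}\frac{Du}{|Du|}\Big)=f,\qquad \lambda\ge0 .
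\]
For $p>2$ we prove that $(|Du|-\lambda)_+^{(p+1)/2}|Du|^{-3/2}Du$ is locally in $W^{1,2}$ whenever $f$ is locally in the Triebel--Lizorkin space $F^{(p-2)/p}_{p',\infty}$. This strengthens the conclusion and weakens the hypothesis of a theorem of Ambrosio, Grimaldi and Passarelli di Napoli, and of its recent improvement by Kim. For $\lambda>0$ the exponent $(p+1)/2$ cannot be lowered, even if $f\in B^{(p-2)/p}_{p',1}$. For $\lambda=0$ our space of data is the largest possible in the Besov and Triebel--Lizorkin scales. We also determine, for every exponent at least $p/2$ and in every dimension, which spaces of integrability $r\in(1,2)$ and smoothness $2/r-1$ give $W^{1,2}$-regularity. For $1<p\le2$ the optimal exponent is $p-\frac12$.
\end{abstract}

\section{Introduction}

This paper concerns the second-order regularity of local weak solutions of
\begin{equation}\label{eq}
-\dv H_{p-1}(Du)=f\quad\text{in }\Omega,\qquad H_\gamma(\xi):=(|\xi|-\lambda)_+^{\gamma}\,\frac{\xi}{|\xi|},
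\end{equation}
where $\Omega\subset\R^n$ is open, $n\ge2$, $1<p<\infty$ and $\lambda\ge0$. For $\lambda=0$ this is the $p$-Poisson equation. For $\lambda>0$ it arises in congested optimal transport \cite{BCS}, and the operator ignores gradients of length at most $\lambda$. Weak derivatives can therefore be expected only for functions of $Du$ that vanish on $\{|Du|\le\lambda\}$. We ask how fast such a function must vanish as $|Du|\downarrow\lambda$, and how rough $f$ may be.

We first recall what is known for $p>2$. Set $p'=p/(p-1)$ and $s_0:=(p-2)/p$. When $\lambda=0$, the natural function has been $|Du|^{(p-2)/2}Du$ since the work of Uhlenbeck \cite{Uh}. Brasco and Santambrogio \cite{BS} proved that it lies in $W^{1,2}_{loc}$ if $f\in W^{s,p'}_{loc}$ with $s>s_0$, and that this can fail for $s<s_0$. Irving and Koch \cite{IK} reached the Besov space $B^{s_0}_{p',1}$. When $\lambda>0$, one has $H_{p/2}(Du)\in W^{1,2}_{loc}$ for $f\in W^{1,p'}$ \cite{BCS}; see \cite{ISV} for weighted estimates with Sobolev data. Ambrosio, Grimaldi and Passarelli di Napoli \cite[Theorem 1.1]{AGP} proved that $f\in B^{s_0}_{p',1,loc}$ implies $\V_\lambda(Du)\in W^{1,2}_{loc}$, where
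\[
\V_\lambda(\xi):=\mathcal G_\lambda\big((|\xi|-\lambda)_+\big)\frac{\xi}{|\xi|},\qquad
\mathcal G_\lambda(t):=\int_0^t\omega^{\frac p2-1}\Big(\frac{\omega}{\omega+\lambda}\Big)^{p'}d\omega .
\]
The best result known to us is due to Kim \cite[Theorem 2.1]{Kim}, who found all the spaces $B^{s_0}_{r,d}$ that give this conclusion for the same function $\V_\lambda$. For $r=p'$ his condition is $d\le p'$ if $\lambda=0$ or $n\ge3$, and $d\le\min\{2,(p^2+1)/(p-1)^2\}$ if $\lambda>0$ and $n=2$. He also found the optimal order of vanishing for $f\in L^2$, a case settled for $\lambda=0$ by Cianchi and Maz'ya \cite{CM}.

To compare different orders of vanishing, we set, for $\beta\ge0$,
\begin{equation}\label{W}
\W_\beta(\xi):=\Big(\frac{(|\xi|-\lambda)_+}{|\xi|}\Big)^{\beta/2}H_{p/2}(\xi).
\end{equation}
The statement $\W_\beta(Du)\in W^{1,2}_{loc}$ becomes stronger as $\beta$ decreases. We have $\W_0=H_{p/2}$, while $\V_\lambda$ is equivalent to $\W_{2p'}$ (Lemma \ref{lem:comp}). For $\lambda=0$ all the $\W_\beta$ coincide. Our main result is the following.

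\begin{thm}\label{thm:main}
Let $n\ge2$, $p>2$, $\lambda\ge0$ and $f\in F^{s_0}_{p',\infty,loc}(\Omega)$. If $u\in W^{1,p}_{loc}(\Omega)$ is a local weak solution of \eqref{eq}, then
\[
\W_1(Du)\in W^{1,2}_{loc}(\Omega,\R^n).
\]
Moreover, for all concentric balls $B_\varrho\Subset B_R\Subset\Omega$,
\begin{equation}\label{est}
\int_{B_\varrho}|D\W_1(Du)|^2dx\le\frac{C}{(R-\varrho)^2}\int_{B_R}(|Du|-\lambda)_+^p\,dx+C\,\|f\|^{p'}_{F^{s_0}_{p',\infty}(B_R)},
\end{equation}
where $C$ depends only on $n$ and $p$. The same holds for $\V_\lambda$ in place of $\W_1$.
\end{thm}

\begin{rem}
The space $F^{s_0}_{p',\infty}$ consists of the $f\in L^{p'}$ such that $|f(x)-f(y)|\le|x-y|^{s_0}(h(x)+h(y))$ almost everywhere for some $h\in L^{p'}$; see \cite{Ya}. Locally it contains $B^{s_0}_{r,d}$ for all $r\ge p'$ and $d\le r$, which is the range found in \cite{Kim} for $\lambda=0$. It also contains the Bessel potential space $F^{s_0}_{p',2}$, which none of those Besov spaces does. Thus the theorem is new, as far as we know, even for the $p$-Poisson equation.
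\end{rem}

Given $n$, $p$, $\lambda$ and $\beta$, we call a function space $A$ \emph{admissible} if $\W_\beta(Du)\in W^{1,2}_{loc}$ for every open set $\Omega$ and every local weak solution of \eqref{eq} with $f\in A_{loc}(\Omega)$. Both the function and the space in Theorem \ref{thm:main} are optimal, in the following sense.

\begin{thm}\label{thm:opt}
Let $n\ge2$ and $p>2$.
\begin{itemize}
\item[(i)] If $\lambda>0$ and $0\le\beta<1$, then \eqref{eq} has a Lipschitz solution in $\R^n$ with $f\in B^{s_0}_{p',1,loc}(\R^n)$ and $\W_\beta(Du)\notin W^{1,2}_{loc}$.
\item[(ii)] Let $\lambda=0$, and let $A$ be $B^s_{r,d}$ or $F^s_{r,d}$, with $s>0$ and $1\le r,d\le\infty$ ($r<\infty$ in the second case). Then $A$ is admissible if and only if $A_{loc}\subset F^{s_0}_{p',\infty,loc}$.
\end{itemize}
\end{thm}

In particular, the hypothesis of \cite{AGP} does not give $H_{p/2}(Du)\in W^{1,2}_{loc}$. For fixed $\lambda>0$, each value of $\beta$ has its own class of data. Put
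\begin{equation}\label{m}
m:=\min\Big\{2,\,1+\frac{\beta}{p-1}\Big\},\qquad
X_1:=BV,\quad X_\mu:=F^{2/\mu-1}_{\mu,\infty}\ \ (1<\mu<2),\quad X_2:=L^2 .
\end{equation}
Note that $X_{p'}=F^{s_0}_{p',\infty}$, and that $m\ge p'$ exactly when $\beta\ge1$.

\begin{thm}\label{thm:beta}
Let $n\ge2$, $p>2$ and $\lambda>0$. If $\beta\ge1$, then $X_\mu$ is admissible for every $\mu\in[p',m]$. If $0\le\beta<1$, then $X_m\cap X_{p'}$ is admissible.
\end{thm}

On the line $s=2/r-1$, which passes through $(s,r)=(s_0,p')$, this leads to a complete classification.

\begin{thm}\label{thm:class}
Let $p>2$, $\lambda>0$, $\beta\ge0$, $1<r<2$, $1\le d\le\infty$ and $s=2/r-1$. The spaces $F^s_{r,d}$ and $B^s_{r,d}$ are admissible if and only if the following conditions hold:
\[
\begin{array}{c|c|c}
 & F^s_{r,d} & B^s_{r,d}\\ \hline
n=2 & r\le m & r\le m\ \text{ and }\ d\le m\\
n\ge3 & p'\le r\le m & p'\le r\le m\ \text{ and }\ d\le r
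\end{array}
\]
If instead $0<s<2/r-1$, neither space is admissible.
\end{thm}

\begin{rem}
The Besov column with $\beta=2p'$ and $r=p'$ gives Kim's thresholds, and the case $\mu=2$ of Theorem \ref{thm:beta} is his result for $L^2$ data. Our classification does not cover the whole $(s,r)$-plane when $\lambda>0$. In particular, we do not decide the region $r>m$, $2/r-1<s<2/m-1$, so the best $\beta$ for H\"older data remains open.
\end{rem}

The proof of Theorem \ref{thm:main} starts from the differentiated equation, tested as in \cite{AGP}. As in \cite[Lemma 2.2]{Kim}, we keep the full anisotropic energy. In \cite{BS,AGP,Kim} the source term is then estimated by duality, which in \cite{Kim} rests on a superposition inequality of the type proved by Mironescu \cite{Mi}. We instead split $f$ differently on each dyadic level set of $|Du|-\lambda$. All these splittings have a single pointwise majorant (Lemma \ref{lem:split}), so the levels can be summed without loss. That lemma combines thresholding, familiar from nonlinear approximation \cite{DV}, with Hedberg's pointwise optimization \cite{He}.

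The example in Theorem \ref{thm:opt}(i) oscillates with angular frequency $(|Du|-\lambda)^{-1/2}$, as do the cones of \cite[Section 2.1]{Kim}. Those cones carry a source on every dyadic annulus, which is costly when the fine index is $1$. We use the hodograph method \cite{Be} to construct oscillations that need no source in the region where they carry energy.

We turn to $1<p\le2$. Here \cite[Theorem 1.4]{AGP}, which extends \cite{CGP}, asserts that $\V_\lambda(Du)\in W^{1,2}_{loc}$ for $f\in L^{p_\sharp}_{loc}$, where $p_\sharp:=np/(n(p-1)+2-p)$. We obtain the optimal function and, for $n\ge3$ and $p<2$, a larger space of Lorentz type.

\begin{thm}\label{thm:sub}
Let $1<p\le2$ and $\lambda\ge0$. Assume that $f\in L^{p_\sharp,p'}_{loc}(\Omega)$ if $n\ge3$, and that $f^2\log^{(2-p)/p}(e+f^2)\in L^1_{loc}(\Omega)$ if $n=2$. Then every local weak solution of \eqref{eq} satisfies $\W_{p-1}(Du)\in W^{1,2}_{loc}(\Omega,\R^n)$. If $\lambda>0$ and $0\le\beta<p-1$, then $L^\infty$ is not admissible.
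\end{thm}

For $n=2$ and $p<2$ the power of the logarithm is sharp, so the statement of \cite[Theorem 1.4]{AGP} needs a correction in that case; see Remark \ref{rem:plane}.

Section \ref{sec:pre} fixes notation, and Section \ref{sec:spaces} contains the facts on function spaces. The a priori estimates are derived in Section \ref{sec:reg}. Theorems \ref{thm:main} and \ref{thm:beta} are proved in Section \ref{sec:pos}, Theorems \ref{thm:opt} and \ref{thm:class} in Section \ref{sec:neg}, and Theorem \ref{thm:sub} in Section \ref{sec:sub}.

\section{Preliminaries}\label{sec:pre}

\subsection{Notation and definitions}

The letters $c$ and $C$ denote positive constants that may change from line to line, and $\approx$ denotes a two-sided inequality with such constants. We write $P:=p-1$ and, for $\xi\in\R^n$,
\[
q=|\xi|,\qquad t=(q-\lambda)_+,\qquad \nu=\xi/|\xi| .
\]
Where $t>0$ we have $q=t+\lambda$, and we regard
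\[
a:=t^{P},\qquad b:=t^\beta q^{1-\beta},\qquad g:=t^{(p+\beta)/2}q^{-\beta/2}
\]
as functions of $t$. Thus $H_{p-1}=a\nu$ and $\W_\beta=g\nu$, and these fields vanish where $t=0$. The differential of a field $h(t)\nu$ is symmetric, with eigenvalue $h'$ in the direction $\nu$ and eigenvalue $h/q$ on $\nu^\perp$.

\begin{defn}
Let $f\in L^1_{loc}(\Omega)$. We call $u\in W^{1,p}_{loc}(\Omega)$ a \emph{local weak solution} of \eqref{eq} if $\int\langle H_{p-1}(Du),D\varphi\rangle\,dx=\int f\varphi\,dx$ for all $\varphi\in C_c^\infty(\Omega)$.
\end{defn}

\subsection{Algebraic inequalities}

Direct computation gives, for $t>0$,
\begin{equation}\label{alg}
g^2=\frac{t\,ab}{q},\qquad \frac p2\le\frac{tg'}{g}\le\frac{p+\beta}{2},\qquad \frac{tb'}{b}=\frac{t+\beta\lambda}{t+\lambda},\qquad b\le q .
\end{equation}
We also use the monotonicity inequality \cite[Lemma 2.5]{AGP}: for $p>1$ and $\xi,\xi'\in\R^n$,
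\begin{equation}\label{mono}
\langle H_{p-1}(\xi)-H_{p-1}(\xi'),\xi-\xi'\rangle\ge c(n,p)\,|H_{p/2}(\xi)-H_{p/2}(\xi')|^2 .
\end{equation}

\begin{lem}\label{lem:comp}
If $0\le\beta_1\le\beta_2$, then $\W_{\beta_2}$ is a Lipschitz function of $\W_{\beta_1}$. The fields $\V_\lambda$ and $\W_{2p'}$ are Lipschitz functions of each other. The Lipschitz constants do not depend on $\lambda$.
\end{lem}

\begin{proof}
Let $h_1,h_2$ be increasing bijections of $[0,\infty)$, of class $C^1$ on $(0,\infty)$, with $0<h_2'\le Ch_1'$. Then $h_2\circ h_1^{-1}$ is Lipschitz and vanishes at $0$. Hence its radial extension, which maps $h_1(t)\nu$ to $h_2(t)\nu$, is Lipschitz. It remains to observe that $g'\approx t^{p/2-1}(t/q)^{\beta/2}$ by \eqref{alg}, while $\mathcal G_\lambda'=t^{p/2-1}(t/q)^{p'}$.
\end{proof}

\section{Besov and Triebel--Lizorkin spaces}\label{sec:spaces}

Fix a standard real, radial, dyadic partition of unity $(\varphi_j)_{j\ge0}$ in frequency space, and write $\Delta_jf=(\varphi_j\hat f)^\vee$. The spaces $B^s_{r,d}$ and $F^s_{r,d}$ on $\R^n$ are defined by the norms
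\[
\|f\|_{B^s_{r,d}}=\big\|\big(2^{js}\|\Delta_jf\|_{L^r}\big)_j\big\|_{\ell^d},\qquad
\|f\|_{F^s_{r,d}}=\big\|\,\|(2^{js}\Delta_jf)_j\|_{\ell^d}\big\|_{L^r}.
\]
For a space $A$ on $\R^n$, we write $f\in A_{loc}(\Omega)$ if $\zeta f\in A$ for all $\zeta\in C_c^\infty(\Omega)$. The norm $\|f\|_{A(B_R)}$ is the infimum of the norms of the extensions of $f|_{B_R}$. Both scales increase with $d$, and $F^0_{2,2}=L^2$. We need the following embeddings; see \cite[Sections 2.3.2, 2.7.1, 3.3.1]{Tr} and \cite{Fr}.
\begin{itemize}
\item[(E1)] $B^s_{r,\min\{r,d\}}\subset F^s_{r,d}\subset B^s_{r,\max\{r,d\}}$, and $B^s_{r,\infty}\subset B^{s_1}_{r,1}$ for $s_1<s$.
\item[(E2)] If $r<r_1<\infty$ and $s-n/r=s_1-n/r_1$, then $F^s_{r,\infty}\subset F^{s_1}_{r_1,1}$ and $B^s_{r,r_1}\subset F^{s_1}_{r_1,1}$.
\item[(E3)] If $r_1\le r\le\infty$, then $F^s_{r,\infty,loc}\subset F^s_{r_1,\infty,loc}$, where $F^s_{\infty,\infty}:=B^s_{\infty,\infty}$.
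\end{itemize}
The point of the next lemma is that $G$ does not depend on $\rho$.

\begin{lem}[\textbf{Splitting of the datum}]\label{lem:split}
Let $1\le\mu\le2$ and $f\in X_\mu$, with $f\in W^{1,1}$ if $\mu=1$. There is a function $G\ge0$, with $\|G\|_{L^\mu}\le C\|f\|_{X_\mu}$, such that for every $\rho>0$ one can write $f=f^0+f^1$, where $f^1\in W^{1,1}_{loc}$ and
\begin{equation}\label{split}
\rho^{-1}|f^0|^2+|Df^1|\le C\rho^{1-\mu}G^\mu\qquad\text{a.e. in }\R^n .
\end{equation}
Here $C=C(n,\mu)$. If $\mu=1$, one can take $f^0=0$.
\end{lem}

\begin{proof}
For $\mu=1$ take $f^0=0$ and $G=|Df|$. For $\mu=2$ take $f^1=0$ and $G=|f|$.

Let $1<\mu<2$ and $s=2/\mu-1\in(0,1)$. Put $f_j=\Delta_jf$, and let $G$ be the Hardy--Littlewood maximal function of $\sup_j2^{js}|f_j|$. Then $\|G\|_{L^\mu}\le C\|f\|_{X_\mu}$. Since $f_j=2^{jn}K(2^j\cdot)*f_j$ for a fixed Schwartz function $K$, we have
\begin{equation}\label{fj}
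|f_j|\le2^{-js}G,\qquad |Df_j|\le C\,2^{j(1-s)}G .
\end{equation}
Truncate $f_j$ at height $2^j\rho$, setting
\[
f_j^0:=\max\{-2^j\rho,\min\{f_j,2^j\rho\}\},\qquad f_j^1:=f_j-f_j^0,\qquad f^i:=\sum_{j\ge0}f_j^i .
\]
Both series converge in $L^\mu$ by \eqref{fj}. At a point where $0<G<\infty$, define $J\in\R$ by $2^{J(1+s)}=G/\rho$, that is, $2^J=(G/\rho)^{\mu/2}$. Then
\[
|f^0|\le\sum_{j\le J}2^j\rho+\sum_{j>J}2^{-js}G\le C\,2^J\rho=C\rho^{1-\mu/2}G^{\mu/2}.
\]
Next, $Df_j^1=Df_j\,\mathbf 1_{\{|f_j|>2^j\rho\}}$ almost everywhere, and $|f_j|>2^j\rho$ forces $j<J$ by \eqref{fj}. Since $(1-s)\mu/2=\mu-1$,
\[
\sum_j|Df_j^1|\le C\sum_{j<J}2^{j(1-s)}G\le C\,2^{J(1-s)}G=C\rho^{1-\mu}G^\mu .
\]
The right-hand side is integrable. Hence $f^1\in W^{1,1}_{loc}$, and \eqref{split} follows.
\end{proof}

The counterexamples will use the following standard bound.

\begin{lem}\label{lem:sum}
Let $0<s<M$ with $M\in\mathbb N$, and let $1\le r,d\le\infty$. If
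\[
\|F_j\|_{L^r}+2^{-jM}\|D^MF_j\|_{L^r}\le c_j2^{-js}\qquad\text{for all }j\ge0,
\]
then $\|\sum_jF_j\|_{B^s_{r,d}}\le C\|(c_j)\|_{\ell^d}$.
\end{lem}

\begin{proof}
We have $2^{is}\|\Delta_iF_j\|_{L^r}\le Cc_j\min\{2^{(i-j)s},2^{(i-j)(s-M)}\}$. Sum over $j$ and apply Young's inequality for sequences.
\end{proof}

\section{Estimates for a regularized problem}\label{sec:reg}

Let $u$ be a local weak solution of \eqref{eq}, and fix $B_R\Subset\Omega$. Let $\tilde f$ be an extension of $f|_{B_R}$ to $\R^n$, and let $f_\e$, $0<\e\le1$, be its standard mollifications. We assume that
\begin{equation}\label{dual}
f_\e\to f\quad\text{in the dual of }W^{1,p}_0(B_R).
\end{equation}
This holds, for instance, if $\tilde f\in L^{p'}_{loc}(\R^n)$.

Fix a smooth nondecreasing function $\vartheta$ with $\vartheta=0$ on $[0,1]$ and $\vartheta=1$ on $[2,\infty)$. Choose $c_\e>0$ so small that $c_\e q\le a$ for $\e/2\le t\le\e$, and set
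\[
A_\e(\xi):=\vartheta(2t/\e)\,H_{p-1}(\xi)+\big(1-\vartheta(2t/\e)\big)\,c_\e\,\xi .
\]
This field is smooth and radial, and its modulus has positive derivative with respect to $q$. It equals $H_{p-1}$ where $t\ge\e$, and $|A_\e-H_{p-1}|\le\e^{P}$ everywhere. The eigenvalues of $DA_\e$ are comparable to $(1+q)^{p-2}$, with constants depending on $\e$. Therefore the problem
\[
-\dv A_\e(Du_\e)=f_\e\quad\text{in }B_R,\qquad u_\e\in u+W^{1,p}_0(B_R),
\]
has a unique solution. By interior $C^{1,\alpha}$ regularity \cite{To} and Schauder theory, $u_\e\in C^\infty(B_R)$.

\begin{prop}[\textbf{Comparison estimate}]\label{prop:comp}
As $\e\to0$, we have $H_{p/2}(Du_\e)\to H_{p/2}(Du)$ in $L^2(B_R)$. In particular, $Du_\e$ stays bounded in $L^p(B_R)$.
\end{prop}

\begin{proof}
Let $y_\e=\|H_{p/2}(Du_\e)-H_{p/2}(Du)\|_{L^2(B_R)}$. Test both equations with $u_\e-u$ and subtract. By \eqref{mono}, \eqref{dual} and the bound on $A_\e-H_{p-1}$,
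\[
y_\e^2\le\delta_\e\|Du_\e-Du\|_{L^p(B_R)},\qquad\text{where }\delta_\e\to0 .
\]
Since $|\xi|\le\lambda+|H_{p/2}(\xi)|^{2/p}$, the last norm is at most $C(1+y_\e^{2/p})$, with $C$ independent of $\e$. As $2/p<2$, it follows that $y_\e\to0$.
\end{proof}

In the rest of this section we assume that $\beta>0$, or that $\beta=0$ and $p>2$. The quantities $q,t,\nu,a,b,g$ are evaluated at $Du_\e$, and $S:=D^2u_\e$. We put
\[
b_\e:=\vartheta(t/\e)\,b,\qquad T:=b_\e\nu,\qquad W_\e:=\big(g(t)-g(2\e)\big)_+\nu,\qquad
Q:=\begin{cases}ab&\text{if }\beta>0,\\ q^p&\text{if }\beta=0 .\end{cases}
\]
The field $T$ is smooth and vanishes where $t\le\e$, and $ab\le Q\le q^p$. From \eqref{alg} we obtain
\begin{equation}\label{b}
\frac{b_\e}{q}\le b_\e'\le C\,\frac bt,\qquad\text{and}\qquad \frac{b_\e}{t}\le C\,b_\e'\quad\text{if }\beta>0\text{ or }t\ge\lambda/2 .
\end{equation}
Constants in this section depend only on $n$, $p$ and $\beta$, unless indicated otherwise.

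At a point where $t>\e$, we write $S$ in an orthonormal basis whose first vector is $\nu$, and define
\begin{equation}\label{E}
\E:=a'b_\e'\,S_{11}^2+\frac{a'b_\e+ab_\e'}{q}\sum_{i\ge2}S_{1i}^2+\frac{ab_\e}{q^2}\sum_{i,j\ge2}S_{ij}^2 .
\end{equation}
Elsewhere we set $\E:=0$.

\begin{prop}[\textbf{Weighted energy estimate}]\label{prop:en}
We have $|DW_\e|^2\le C\E$ almost everywhere. Moreover, for every $\eta\in C_c^\infty(B_R)$,
\begin{equation}\label{cacc}
\int\eta^2\E\,dx\le C\int Q\,|D\eta|^2dx+2\int\eta^2\langle Df_\e,T\rangle\,dx .
\end{equation}
\end{prop}

\begin{proof}
The gradient of $W_\e$ vanishes almost everywhere on $\{t\le2\e\}$. Where $t>2\e$ we have $b_\e=b$, and \eqref{alg} gives
\[
|DW_\e|^2\le g'^2|S\nu|^2+\frac{g^2}{q^2}|S|^2\le C\,\frac{a'b}{q}|S\nu|^2+\frac{ab}{q^2}|S|^2 .
\]
This is at most $C\E$, because $b_\e'\ge b_\e/q$ and $a'\ge Pa/q$.

To prove \eqref{cacc}, differentiate the equation with respect to $x_j$, multiply by $\eta^2T_j$, integrate by parts and sum over $j$. Only the set $\{t>\e\}$ contributes. There $\mathbb A:=DA_\e(Du_\e)$ is diagonal in the above basis, with entries $(\alpha_i)=(a',a/q,\dots,a/q)$. Likewise $\partial_iT_j=(S\mathbb B)_{ij}$, where $\mathbb B$ is diagonal with entries $(\gamma_j)=(b_\e',b_\e/q,\dots,b_\e/q)$. Hence
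\[
\sum_{i,j}(\mathbb AS)_{ij}(S\mathbb B)_{ij}=\sum_{i,j}\alpha_i\gamma_jS_{ij}^2=\E,
\]
and we obtain
\[
\int\eta^2\E\,dx+2\int\eta\,b_\e\langle\mathbb AS\nu,D\eta\rangle\,dx=\int\eta^2\langle Df_\e,T\rangle\,dx .
\]
The terms with $j=1$ in $\E$ add up to $b_\e'\langle\mathbb AS\nu,S\nu\rangle$. By \eqref{b} we have $b_\e^2\le h\,b_\e'$, where $h=Cbt$ if $\beta>0$ and $h=q^2$ if $\beta=0$. The Cauchy--Schwarz inequality for $\mathbb A$ now yields
\[
2|\eta\,b_\e\langle\mathbb AS\nu,D\eta\rangle|\le\tfrac12\eta^2\E+2h\langle\mathbb AD\eta,D\eta\rangle .
\]
Since $|\mathbb A|\le Ct^{p-2}$ and $ht^{p-2}\le CQ$, this proves \eqref{cacc}.
\end{proof}

\begin{lem}[\textbf{Estimate of the source term}]\label{lem:src}
Let $\chi\in C^\infty(0,\infty)$ satisfy $|\chi|+t|\chi'|\le C_0$, and let $E\subset B_R$ be the set where $t>\e$ and $t\in\supp\chi$. Suppose that $f_\e=f^0+f^1$ with $f^1\in W^{1,1}_{loc}$. If $\beta=0$, suppose also that $f^0=0$ or that $\supp\chi\subset[\lambda/2,\infty)$. Then, for all $\delta>0$ and $\eta\in C_c^\infty(B_R)$,
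\[
\Big|\int\eta^2\chi(t)\langle Df_\e,T\rangle\,dx\Big|\le\delta\int_E\big(\eta^2\E+Q|D\eta|^2\big)dx+C\int_E\eta^2\,b\,\Big(\frac{|f^0|^2}{a}+|Df^1|\Big)dx ,
\]
where $C$ depends also on $\delta$ and $C_0$.
\end{lem}

\begin{proof}
The integral on the left equals
\[
-\int f^0\dv(\eta^2\chi T)\,dx+\int\eta^2\chi\langle Df^1,T\rangle\,dx .
\]
Since $|T|\le b$, the second term has the required bound, and we may assume that $f^0\ne0$. The mixed derivatives $S_{1i}$, $i\ge2$, do not appear in
\[
\dv(\chi T)=(\chi b_\e)'S_{11}+\chi\,\frac{b_\e}{q}\sum_{i\ge2}S_{ii}.
\]
By \eqref{b} we have $|(\chi b_\e)'|\le Cb_\e'$ and $b_\e'\le C(b/a)\,a'$. Comparing with \eqref{E}, we find $|\dv(\chi T)|^2\le C(b/a)\E$. Also $|T|^2\le(b/a)Q$. Thus
\[
|\dv(\eta^2\chi T)|^2\le C\,\eta^2\,\frac ba\,\big(\eta^2\E+Q|D\eta|^2\big)\mathbf 1_E ,
\]
and Young's inequality completes the proof.
\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:beta}}\label{sec:pos}

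We keep the notation of Section \ref{sec:reg} and assume $p>2$. For $k\in\mathbb Z$ let $I_k=[2^{k-1},2^{k+1}]$.

\begin{prop}[\textbf{Uniform Sobolev estimate}]\label{prop:unif}
Let $\mathcal M\subset[1,2]$ be a finite set such that $\tilde f\in X_\mu$ for all $\mu\in\mathcal M$, and let $\Lambda>0$. Suppose that for each $k$ there is $\mu_k\in\mathcal M$ with
\begin{equation}\label{hyp}
b(t)\le\Lambda\,a(t)^{\mu_k-1}\qquad\text{for }t\in I_k .
\end{equation}
If $\beta=0$, suppose also that $\mu_k=1$ whenever $2^k\le\lambda$. Then, for $\eta\in C_c^\infty(B_R)$ with $0\le\eta\le1$,
\[
\int\eta^2|DW_\e|^2dx\le C\int Q|D\eta|^2dx+C\Lambda\sum_{\mu\in\mathcal M}\|\tilde f\|_{X_\mu}^\mu ,\qquad C=C(n,p,\beta,\mathcal M).
\]
\end{prop}

\begin{proof}
Take a smooth partition of unity $\sum_k\chi_k=1$ on $(0,\infty)$, with $\supp\chi_k\subset I_k$ and $|\chi_k|+t|\chi_k'|\le C$. Let $E_k$ be the corresponding sets in Lemma \ref{lem:src}. Each point lies in at most three of them, and only finitely many meet $\supp\eta$.

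For $\mu\in\mathcal M$, let $G_\mu$ be the function given by Lemma \ref{lem:split} for $f_\e$. Mollification does not increase the $X_\mu$ norm, so $\|G_\mu\|_{L^\mu}\le C\|\tilde f\|_{X_\mu}$. For each $k$, let $f_\e=f_k^0+f_k^1$ be the splitting with $\mu=\mu_k$ and $\rho=2^{kP}$. On $E_k$ we have $a\approx\rho$. Hence \eqref{split} and \eqref{hyp} give
\[
b\,\Big(\frac{|f_k^0|^2}{a}+|Df_k^1|\Big)\le C\,b\,a^{1-\mu_k}G_{\mu_k}^{\mu_k}\le C\Lambda\sum_{\mu\in\mathcal M}G_\mu^\mu\qquad\text{on }E_k .
\]
The right-hand side does not depend on $k$. Applying Lemma \ref{lem:src} to each $\chi_k$ and summing, we obtain
\[
\Big|\int\eta^2\langle Df_\e,T\rangle\,dx\Big|\le3\delta\int\big(\eta^2\E+Q|D\eta|^2\big)dx+C\Lambda\sum_{\mu\in\mathcal M}\|\tilde f\|^\mu_{X_\mu}.
\]
We choose $\delta=1/12$ and conclude by Proposition \ref{prop:en}.
\end{proof}

We also note that $|W_\e-\W_\beta(Du_\e)|\le g(2\e)$. By Lemma \ref{lem:comp} and Proposition \ref{prop:comp}, it follows that, for any $p>1$,
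\begin{equation}\label{conv}
W_\e\to\W_\beta(Du)\quad\text{in }L^2(B_R).
\end{equation}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:main}}]
Let $\tilde f\in X_{p'}\subset L^{p'}$ be any extension of $f|_{B_R}$. For $\beta=1$ we have $b=t=a^{p'-1}$ and $Q=t^p$. So \eqref{hyp} holds with $\mu_k=p'$ and $\Lambda=1$. Take $\eta=1$ on $B_\varrho$ with $|D\eta|\le2/(R-\varrho)$, and let $\e\to0$ in Proposition \ref{prop:unif}. By Proposition \ref{prop:comp}, $\int_{B_R}Q\,dx$ tends to $\int_{B_R}(|Du|-\lambda)_+^p\,dx$. By \eqref{conv} and weak lower semicontinuity, we get \eqref{est} with $\|\tilde f\|_{X_{p'}}$ on the right. It remains to take the infimum over $\tilde f$. The statement on $\V_\lambda$ follows from Lemma \ref{lem:comp}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:beta}}]
Take $\tilde f=\zeta f$, where $\zeta\in C_c^\infty(\Omega)$ equals $1$ on $B_R$. In both cases $\tilde f\in L^{p'}$. By Propositions \ref{prop:comp} and \ref{prop:unif} and by \eqref{conv}, we only have to check \eqref{hyp}.

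Let $\beta\ge1$ and $p'\le\mu\le m$. Then $\kappa:=P(\mu-1)$ lies in $[1,\beta]$, so
\[
b=t^\kappa q^{1-\kappa}(t/q)^{\beta-\kappa}\le\lambda^{1-\kappa}a^{\mu-1}.
\]
We take $\mu_k=\mu$ for all $k$.

Let $0\le\beta<1$, so that $m=1+\beta/P$. If $2^k\le\lambda$, then $b\le(3\lambda)^{1-\beta}a^{m-1}$ on $I_k$, and we take $\mu_k=m$. If $2^k>\lambda$, then $b\le q\le3a^{p'-1}$ on $I_k$, and we take $\mu_k=p'$.
\end{proof}

\section{Proof of Theorems \ref{thm:opt} and \ref{thm:class}}\label{sec:neg}

When $\lambda>0$, multiplying $u$ by a constant reduces the problem to $\lambda=1$. By the \emph{energy} of a solution we mean the integral of $|D\W_\beta(Du)|^2$ over the open set where $u$ is smooth and $|Du|>\lambda$. If the energy in a bounded set is infinite, then $\W_\beta(Du)\notin W^{1,2}_{loc}(\R^n)$.

Solutions can be added in the following situation. Let $u_j$ be Lipschitz solutions in $\R^n$ with data $f_j$, supported in disjoint balls inside a bounded set. If $\sum\|Du_j\|_{L^p}^p$ and $\sum\|f_j\|_{L^1}$ are finite, then $\sum u_j$ is a solution with datum $\sum f_j$, because the fluxes add.

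\subsection{A focusing solution}

The following solution is a perturbation of the radial flow $H_{p-1}(Du)=x/|x|^2$. The perturbation is created far from the origin, where the flux is tiny. It is carried inward without any source, and it dies out before the flow is cut off near the origin.

\begin{prop}\label{prop:focus}
Let $n=2$, $p>2$, $\lambda=1$, $\beta\ge0$ and $0<\kappa<1$. There are constants $c,C>0$ with the following property. For every large integer $k$, with $\tau:=k^{-2}$, there is a solution $U$ of \eqref{eq} in $\R^2$ such that:
\begin{itemize}
\item[(a)] $U$ is supported in $B_1$, and $|DU|\le3$;
\item[(b)] its datum is $F_0+F_1$, where $F_i\in C_c^\infty(B_{\varrho_i})$ for some $\varrho_i\le1$, and
\[
\varrho_i|F_i|+\varrho_i^2|DF_i|\le C\tau^{P(1-\kappa)};
\]
\item[(c)] its energy is at least $c\,\tau^{P+\beta}$.
\end{itemize}
\end{prop}

\begin{proof}
\emph{Step 1: the hodograph equation.} Write $\xi=q\,\nu(\theta)$, with $q=1+t$ and $\nu=(\cos\theta,\sin\theta)$. For a function $w(t,\theta)$ we have $Dw=w_t\nu+q^{-1}w_\theta\nu^\perp$. In the basis $(\nu,\nu^\perp)$, the entries of $D^2w$ are
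\[
w_{11}=w_{tt},\qquad w_{12}=(w_\theta/q)_t,\qquad w_{22}=w_t/q+w_{\theta\theta}/q^2 .
\]
Put $\mathcal J=\det D^2w$. If $x=Dw(\xi)$ is a diffeomorphism, then $u(x):=\langle x,\xi\rangle-w(\xi)$ satisfies $Du=\xi$ and $D^2u=(D^2w)^{-1}$. Therefore
\begin{equation}\label{hodo}
\dv H_{p-1}(Du)=\frac{a'w_{22}+(a/q)\,w_{11}}{\mathcal J}=\frac{1}{q\mathcal J}\Big[(aw_t)_t+\frac{a'}{q}w_{\theta\theta}\Big].
\end{equation}
The bracket is linear in $w$. It vanishes for $w_0(t)$ if $w_0'=t^{-P}$. It vanishes for $\psi(t)\cos k\theta$ if
\begin{equation}\label{ode}
\psi'=-t^{-P}Y,\qquad Y'=-Pk^2t^{P-1}\psi/q .
\end{equation}

\emph{Step 2: a decaying mode.} Solve \eqref{ode} on $(0,1]$ with $\psi(1)=0$ and $Y(1)>0$. Going backward from $t=1$, we see that $\psi$ and $Y$ are positive and decreasing on $(0,1)$. Since $P>1$,
\[
\psi(t)=\int_t^1\omega^{-P}Y(\omega)\,d\omega\le Ct^{1-P}Y(t),\qquad\text{and so}\qquad 0\le-Y'\le Ck^2Y .
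\]
Thus $Y(0^+)$ is finite, and we normalize it to be $1$. This gives
\begin{equation}\label{Ylow}
e^{-Ck^2t}\le Y(t)\le1 .
\end{equation}
On $[t/2,3t/4]$ we have $\psi\ge\frac14t^{1-P}Y(t)$. Integrating the second equation in \eqref{ode}, we get $Y(t/2)\ge ck^2t\,Y(t)$. Iteration yields
\begin{equation}\label{Yup}
Y(t)\le C_K(1+k^2t)^{-K}\qquad\text{for every }K\in\mathbb N,
\end{equation}
with $C_K$ independent of $k$. Also $t|Y'|+t^2|Y''|\le Ck^2t\,Y$, by \eqref{ode}.

Let $t_1=\tau^{1-\kappa}$, with $k$ so large that $t_1\ge4\tau$. The number $t_0\in(0,\tau/2)$ will be chosen later. Take $\chi\in C_c^\infty(t_0,t_1)$ with $\chi=1$ on $[2t_0,t_1/2]$ and $t^l|\chi^{(l)}|\le C$ for $l\le3$. The function $\Psi:=\chi\psi$ satisfies
\begin{equation}\label{Psi}
t^{P-1+l}|\Psi^{(l)}(t)|\le C(1+k^2t)\,Y(t),\qquad 0\le l\le3 .
\end{equation}

\emph{Step 3: construction of the solution.} On the annulus $\mathcal A=\{t_0\le t\le t_1\}$, set
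\[
w=w_0(t)+\delta\,\Psi(t)\cos k\theta .
\]
By \eqref{Yup} and \eqref{Psi}, uniformly in $k$ and $t_0$,
\begin{gather*}
w_{11}=-t^{-P-1}(P+O(\delta)),\qquad qw_{22}=t^{-P}(1+O(\delta)),\\
w_{12}=O(\delta\,t^{-P-1/2}),\qquad |Dw|=t^{-P}(1+O(\delta)).
\end{gather*}
We fix $\delta=\delta(p)>0$ so small that
\begin{equation}\label{jac}
-\mathcal J\approx t^{-2P-1}.
\end{equation}

Let $R_i=t_i^{-P}$. Near $\partial\mathcal A$, the map $Dw$ equals $t^{-P}\nu$, which is an orientation-reversing diffeomorphism of $\mathcal A$ onto $\mathcal A^*=\{R_1\le|x|\le R_0\}$. The two maps therefore have the same Brouwer degree. Since $\mathcal J<0$, every interior point of $\mathcal A^*$ has exactly one preimage under $Dw$, and exterior points have none. As $Dw$ is open in the interior of $\mathcal A$, it is a diffeomorphism of $\mathcal A$ onto $\mathcal A^*$.

Define $u$ on $\mathcal A^*$ as in Step 1. Near $\partial\mathcal A^*$ it is radial, with radial derivative $1+|x|^{-1/P}$. Take $\zeta\in C_c^\infty(R_1/2,2R_0)$ with $0\le\zeta\le1$, $\zeta=1$ on $[R_1,R_0]$, and $y^l|\zeta^{(l)}(y)|\le C$ for $l\le2$. Extend $u$ radially and continuously outside $\mathcal A^*$, with radial derivative $1+(\zeta(|x|)/|x|)^{1/P}$ for $|x|<2R_0$ and $0$ for $|x|>2R_0$. After subtracting a constant, $u$ vanishes for $|x|\ge2R_0$, and $|Du|\le3$. Outside $\mathcal A^*$ the flux is $\zeta(|x|)\,x/|x|^2$. Hence the flux is smooth in the whole plane.

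\emph{Step 4: the datum.} By \eqref{hodo}, $f:=-\dv H_{p-1}(Du)$ vanishes on the image of $\{2t_0\le t\le t_1/2\}$. So $f$ is the sum of a smooth inner part $f_1$, supported in $B_{CR_1}$, and a smooth outer part $f_0$, supported in $B_{3R_0}$. We claim that
\begin{equation}\label{fi}
R_i^2|f_i|+R_i^3|Df_i|\le K_i,\qquad\text{with }K_1=C(p,\kappa)\text{ and }K_0=C(p,k).
\end{equation}
Outside $\mathcal A^*$ this is clear, since $f=-\zeta'(|x|)/|x|$ there.

In the zone $t_0\le t\le2t_0$ (for $i=0$) or $t_1/2\le t\le t_1$ (for $i=1$), use the variables $(\varsigma,\theta)$ with $\varsigma=t/t_i$, and consider
\[
Z:=t_i^PDw=\big(\varsigma^{-P}+\delta t_i^P\Psi'\cos k\theta\big)\nu-\delta k\,t_i^P\,q^{-1}\Psi\sin k\theta\;\nu^\perp .
\]
Its Jacobian has modulus $t_i^{2P+1}q|\mathcal J|\approx1$. By \eqref{Psi},
\[
\|Z\|_{C^2}\le C+Ck^3\sup\,(1+k^2t)Y(t),
\]
where the supremum is taken over the zone. For $i=0$ this is at most $Ck^3$. For $i=1$ we have $k^2t\ge k^{2\kappa}/2$, so it is at most $C(p,\kappa)$ by \eqref{Yup}. It follows that the first and second derivatives of $Z^{-1}$ are bounded by $C(p,k)$ and $C(p,\kappa)$, respectively. At $y=Z(\varsigma,\theta)$ we have
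\[
R_i\,H_{p-1}(Du(R_iy))=\varsigma^P\nu(\theta).
\]
Differentiating this identity twice with respect to $y$ gives \eqref{fi}.

Now choose $t_0$ so small that $K_0/R_0\le1/R_1=\tau^{P(1-\kappa)}$ and $CR_1\le3R_0$. Then $U(x):=u(3R_0x)/(3R_0)$ satisfies (a) and (b).

\emph{Step 5: the energy.} In the plane the energy is invariant under this rescaling, so we work with $u$. The $\nu^\perp$-component of $D|Du|=(D^2w)^{-1}\nu$ is $-w_{12}/\mathcal J$, and $dx=q|\mathcal J|\,dt\,d\theta$. For $\tau<t<2\tau$, \eqref{Ylow} gives
\[
|w_{12}|=\delta k\Big(\frac{t^{-P}Y}{q}+\frac{\psi}{q^2}\Big)|\sin k\theta|\ge ck\,t^{-P}|\sin k\theta| .
\]
With \eqref{jac} this yields $w_{12}^2/|\mathcal J|\ge ck^2t\sin^2k\theta\ge c\sin^2k\theta$. Since $|D\W_\beta(Du)|\ge g'(t)\,|D|Du||$, the energy is at least
\[
c\,\tau^{p+\beta-2}\int_\tau^{2\tau}\!\!\int_0^{2\pi}\frac{w_{12}^2}{|\mathcal J|}\,d\theta\,dt\ge c\,\tau^{P+\beta}.\qedhere
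\]
\end{proof}

\begin{prop}\label{prop:bad}
Let $n\ge2$, $p>2$, $\lambda=1$, $\beta\ge0$, $1<r<2$ and $s=2/r-1$. If $\max\{r,d\}>1+\beta/P$, then \eqref{eq} has a Lipschitz solution in $\R^n$ with $f\in B^s_{r,d,loc}$ and $\W_\beta(Du)\notin W^{1,2}_{loc}$.
\end{prop}

\begin{proof}
Let $n=2$ first, and put $\bar d=\max\{r,d\}$. Fix $\kappa>0$ such that $P(1-\kappa)>(P+\beta)/\bar d$, and let $U$ be given by Proposition \ref{prop:focus}. Write $\Lambda=\tau^{P(1-\kappa)}$ and $N=\lceil\tau^{-P-\beta}\rceil$.

In any prescribed ball of radius at most $1$, place $N$ disjointly supported copies $\ell_lU((x-x_l)/\ell_l)$, $1\le l\le N$. Their sum is a solution with energy at least $c$. The datum of each copy consists of two parts. By (b), a part $F$ supported in a ball of radius $\varrho=\ell_l\varrho_i$ satisfies
\[
\|F\|_{L^r}+\varrho\|DF\|_{L^r}\le C\Lambda\varrho^{2/r-1}=C\Lambda\varrho^s .
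\]
We apply Lemma \ref{lem:sum}, with $M=1$, separately to the inner and the outer parts.
\begin{itemize}
\item If $\bar d=r$, take all the $\ell_l$ equal. The supports are disjoint, so the total datum has norm at most $CN^{1/r}\Lambda$ in $B^s_{r,1}$.
\item If $\bar d=d>r$, take $\ell_l=2^{-l}\ell$ with $\ell$ small. The total datum then has norm at most $CN^{1/d}\Lambda$ in $B^s_{r,d}$.
\end{itemize}
In both cases the $B^s_{r,d}$ norm is at most $C\tau^{P(1-\kappa)-(P+\beta)/\bar d}$, which tends to $0$ as $k\to\infty$.

Choose a sequence of disjoint balls in $B_1$. In the $j$-th ball, place such a solution whose datum has norm at most $2^{-j}$. The sum is a Lipschitz solution with $f\in B^s_{r,d}(\R^2)$ and infinite energy in $B_1$.

For $n\ge3$, regard $u$ and $f$ as functions on $\R^n$ that depend only on $(x_1,x_2)$. Since $0<s<1$, the characterization of Besov spaces by differences \cite[Section 2.5.12]{Tr} shows that $f\in B^s_{r,d,loc}(\R^n)$.
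\end{proof}

\subsection{Sums of bumps}\label{sub:bumps}

The remaining examples come from scaling; compare \cite[Section 2]{Kim}. Let $p>2$ and $\lambda\in\{0,1\}$. Fix $\zeta\in C_c^\infty(\frac12,1)$ with $0\le\zeta\le1$ and $\zeta=1$ on some interval. For $\rho,\ell>0$, consider the radial Lipschitz function that vanishes outside $B_\ell$ and has radial derivative $\lambda+(\rho\,\zeta(|x|/\ell))^{1/P}$ inside. Its flux is $\rho\,\zeta(|x|/\ell)\,x/|x|$, so its datum $F$ is smooth and $|D^lF|\le C_l\,\rho\,\ell^{-1-l}$. Where $\zeta=1$, the field $\W_\beta$ equals $g(\rho^{1/P})\,x/|x|$. Hence the energy is at least $c\rho^{p'}\ell^{n-2}$, provided that $\rho\ge\lambda$.

For each $j\ge1$, take $N_j\ge1$ such bumps with radius $2^{-j}$ and amplitude $\rho_j$. Here
\[
V_j:=N_j2^{-jn}\ \text{ is summable},\qquad \rho_j^{p'}4^jV_j=1/j .
\]
The $j$-th generation fits in a box with unit base and height $C(V_j+2^{-j})$, so all the bumps can be placed disjointly in a bounded set. The norms $\|Du_j\|_{L^p}^p\le C(V_j+4^{-j})$ and $\|f_j\|_{L^1}\le C\,2^{-js_0}$ of the generations are summable. The sum is therefore a solution, and its energy is infinite if $\rho_j\ge\lambda$ for all $j$. By Lemma \ref{lem:sum}, for $s>0$ its datum lies in $B^s_{r,d}$ as soon as
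\[
c_j:=\rho_j2^{j(1+s)}V_j^{1/r}=j^{-1/p'}\,2^{j(s-s_0)}\,V_j^{1/r-1/p'}
\]
belongs to $\ell^d$. Set $s_*:=s_0+n(1/r-1/p')_+$. We use three choices of $N_j$.
\begin{itemize}
\item[(B1)] Let $r\le p'$ and $N_j=1$. Then $c_j=j^{-1/p'}2^{j(s-s_*)}$. This lies in $\ell^1$ if $s<s_*$, and in $\ell^d$ if $s=s_*$ and $d>p'$. For $n\ge3$ we have $\rho_j\ge1$.
\item[(B2)] Let $r>p'$ and $V_j\approx j^{-1-\delta}$, with $\delta>0$. Then $c_j\approx j^{-1/r+\delta(1/p'-1/r)}2^{j(s-s_*)}$. This lies in $\ell^1$ if $s<s_*$, and in $\ell^d$ if $s=s_*$, $d>r$ and $\delta$ is small.
\item[(B3)] Let $n\ge3$, $s=2/r-1$ and $N_j=\lfloor2^{j(n-2)}/j\rfloor$. Then $\rho_j\ge1$, and $c_j\approx j^{-1/r}$ lies in $\ell^d$ for $d>r$.
\end{itemize}
We need one further example.
\begin{itemize}
\item[(B4)] Let $n=2$, $\lambda=1$ and $s=2/r-1\in(0,1)$. Take $0\ne\phi\in C_c^\infty(B_1)$ with $|D\phi|\le1$, and set
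\[
u=3x_1+\sum_{j\ge1}j^{-1/2}2^{-j}\phi\big(2^j(x-z_j)\big),
\]
where the balls $B_{2^{-j}}(z_j)$ are disjoint and lie in a bounded set. Then $2\le|Du|\le4$. In this range $H_{p-1}$ is smooth and $D\W_\beta$ is invertible. So the $j$-th ball carries energy at least $c/j$, and Lemma \ref{lem:sum} applies with $M=1$ and $c_j=Cj^{-1/2}$. Hence $B^s_{r,d}$ is not admissible for $d>2$.
\end{itemize}

\subsection{Conclusion of the proofs}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:opt}}]
Part (i) is Proposition \ref{prop:bad} with $r=p'$ and $d=1$, since $p'>1+\beta/P$ exactly when $\beta<1$.

In part (ii), the inclusion implies admissibility by Theorem \ref{thm:main}. By (E1)--(E3), the inclusion holds in each of the following cases: $s>s_*$; $A=F^{s_*}_{r,d}$; $A=B^{s_*}_{r,d}$ with $d\le\max\{r,p'\}$. In every other case, $A$ either contains $B^s_{r,1}$ with $s<s_*$, or equals $B^{s_*}_{r,d}$ with $d>\max\{r,p'\}$. Then (B1) or (B2), with $\lambda=0$, shows that $A$ is not admissible.
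\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:class}}]
\emph{Sufficiency.} For $n\ge3$, the listed spaces are contained in $X_r$ by (E1). Since $p'\le r\le m$, Theorem \ref{thm:beta} applies. For $n=2$, they are contained in $X_m$, by (E1) if $r=m$ and by (E2) if $r<m$. If $m<p'$, then (E2) also gives $X_m\subset X_{p'}$. So Theorem \ref{thm:beta} applies again.

\emph{Necessity.} Both spaces contain $B^s_{r,1}$. If $r>m$, then $m=1+\beta/P$ because $r<2$, and Proposition \ref{prop:bad} excludes $B^s_{r,1}$. If $n\ge3$ and $r<p'$, then $s<s_*$, and (B1) excludes $B^s_{r,1}$. If $n\ge3$ and $d>r$, then (B3) excludes $B^s_{r,d}$. If $n=2$ and $d>m$, then $B^s_{r,d}$ is excluded by Proposition \ref{prop:bad} when $m<2$, and by (B4) when $m=2$.

Finally, for $0<s<2/r-1$ both spaces contain $B^{2/r-1}_{r,\infty}$, which is never admissible.
\end{proof}

\section{Proof of Theorem \ref{thm:sub}}\label{sec:sub}

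\begin{proof}[\textbf{Proof of the regularity statement}]
Let $\beta=p-1$ and $\alpha=(2-p)/p\in[0,1)$. Take $\tilde f=f\mathbf 1_{B_R}$, which belongs to $L^2$. Condition \eqref{dual} holds by Sobolev's embedding: for $n=2$ we have $W^{1,p}_0\subset L^2$, and for $n\ge3$ the exponent $p_\sharp$ exceeds the conjugate of $np/(n-p)$. Fix $\eta\in C_c^\infty(B_R)$ with $0\le\eta\le1$. Below, constants may depend on $u$, $f$, $\lambda$, $\eta$ and $R$, but not on $\e$.

We now have $b/a=q^{2-p}\le C(1+|W_\e|^{2\alpha})$. Apply Lemma \ref{lem:src} with $\chi=1$ and $f^1=0$, together with Propositions \ref{prop:comp} and \ref{prop:en}. Since $\eta^2\le\eta^{2\alpha}$, the function $v:=\eta W_\e$ satisfies
\begin{equation}\label{subest}
\|Dv\|_{L^2}^2\le C+C\int f_\e^2\,|v|^{2\alpha}dx .
\end{equation}
If $p=2$, the right-hand side is bounded. Let $p<2$.

For $n\ge3$, set $2^*=2n/(n-2)$. We have $2/p_\sharp+2\alpha/2^*=1$ and $2/p'+\alpha=1$. The H\"older and Sobolev inequalities in Lorentz spaces \cite{ON} give
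\[
\int f_\e^2|v|^{2\alpha}dx\le C\|f_\e\|^2_{L^{p_\sharp,p'}}\|v\|^{2\alpha}_{L^{2^*,2}}\le C\|Dv\|_{L^2}^{2\alpha}.
\]
For $n=2$, we use the elementary inequality $yz^\alpha\le Cy\log^\alpha(e+y)+Ce^z$, valid for $y,z\ge0$. We take $y=f_\e^2$ and $z=c|v|^2/\|Dv\|_{L^2}^2$. The first term has bounded integral by Jensen's inequality. So does the second, over $B_R$, by Trudinger's inequality \cite{Tru} if $c$ is small. Thus again $\int f_\e^2|v|^{2\alpha}dx\le C\|Dv\|_{L^2}^{2\alpha}$.

Since $\alpha<1$, \eqref{subest} bounds $\|Dv\|_{L^2}$ uniformly in $\e$. We conclude by \eqref{conv}.
\end{proof}

\begin{proof}[\textbf{Proof of the sharpness statement}]
It suffices to treat $n=2$ and $\lambda=1$. For large $j$, let $I_j=(\frac1{j+1},\frac1j)$, $\tau_j=2^{-j}$ and $\ell_j=\tau_j^P$. Choose $\zeta_j,\phi_j\in C_c^\infty(I_j)$ with values in $[0,1]$, such that $\zeta_j=1$ on $\supp\phi_j$ and $\phi_j=1$ on the middle third of $I_j$. We may assume that their derivatives of order $l\le2$ are $O(j^{2l})$. For a small fixed $\delta>0$, set
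\[
u=\int_0^{x_1}\Big(1+\sum_j\tau_j\zeta_j^{1/P}\Big)dy+\delta\sum_j\tau_j\ell_j\,\phi_j(x_1)\cos\frac{x_1}{\ell_j}\,\cos\frac{x_2}{\ell_j\sqrt{\tau_j}} .
\]
The flux is a sum of smooth fields supported in the strips $I_j\times\R$. We drop the index $j$ on $\tau$ and $\ell$.

Where $x_1\in I_j\setminus\supp\phi_j$, the flux is $\tau^P\zeta_j\,(1,0)$, whose divergence is uniformly bounded. Where $x_1\in\supp\phi_j$, we have $\partial_1u=1+\tau+O(\delta\tau)$ and $\partial_2u=O(\delta\sqrt\tau)$, so that $t\approx\tau$. Moreover,
\[
\partial_{11}u=O(\delta\tau/\ell),\qquad\partial_{12}u=O(\delta\sqrt\tau/\ell),\qquad\partial_{22}u=O(\delta/\ell).
\]
Hence $\langle D^2u\,\nu,\nu\rangle=O(\tau/\ell)$, and
\[
|f|=\Big|\frac aq\Delta u+\Big(a'-\frac aq\Big)\langle D^2u\,\nu,\nu\rangle\Big|\le C\,\frac{\tau^P}{\ell}=C .
\]
Thus $f\in L^\infty$. On the middle third of $I_j$,
\[
q\,\partial_2q=\partial_1u\,\partial_{12}u+\partial_2u\,\partial_{22}u=\frac{\delta\sqrt\tau}{\ell}\Big(\partial_1u\,\sin\frac{x_1}{\ell}\sin\frac{x_2}{\ell\sqrt\tau}+O(\delta)\Big).
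\]
So $|Dq|\ge c\sqrt\tau/\ell$ on a fixed proportion of $I_j\times(0,1)$. The energy in this rectangle is at least
\[
c\,j^{-2}\,\tau^{p+\beta-2}\,\tau\,\ell^{-2}=c\,j^{-2}\,2^{j(P-\beta)},
\]
which is unbounded when $\beta<P$.
\end{proof}

\begin{rem}\label{rem:plane}
Let $n=2$, $1<p<2$, $\lambda\ge0$ and $L=\log(1/|x|)$. In a small ball about the origin, the function $u=x_1L^{1/p}$ satisfies $|Du|\approx L^{1/p}$ and $|D^2u|\le CL^{1/p-1}/|x|$. Its flux is $o(1/|x|)$, so $u$ solves \eqref{eq} across the origin, with $|f|\le CL^{-1/p}/|x|$. Consequently $f^2\log^\gamma(e+f^2)\in L^1$ for every $\gamma<(2-p)/p$, and in particular $f\in L^2=L^{p_\sharp}$.

On the other hand, $|\V_\lambda(Du)|\approx|\W_\beta(Du)|\approx L^{1/2}$. These functions are not in $W^{1,2}_{loc}$, because every $v\in W^{1,2}_{loc}(\R^2)$ has $e^{Kv^2}\in L^1_{loc}$ for all $K$. So the logarithmic exponent in Theorem \ref{thm:sub} cannot be lowered, and the conclusion of \cite[Theorem 1.4]{AGP} fails for $n=2$ and $p<2$.
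\end{rem}

\end{document}
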